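\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\def\Remark{\noindent\textbf{Remark.}\ }
\def\Remarks{\noindent\textbf{Remarks.}\ }
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tL}{\widetilde L}
\newcommand{\tQ}{\widetilde Q}

\title[Fermi golden rule without analyticity]{Fermi golden rule for 0th order pseudodifferential operators without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study smooth perturbations $P(s)$ of an embedded eigenvalue, of any multiplicity, of a 0th order pseudodifferential operator with an escape function on a closed manifold. We construct a matrix which obeys a Fermi golden rule, detects exactly the eigenvalues that persist, and describes the decay of the eigenstates for all times. For analytic symbols on tori its eigenvalues are the resonances, and we determine exactly which resonance curves occur. For smooth symbols it gives the eigenvalues of $P(s)+i\nu\Delta$, modulo $O(\nu^\infty)$, down to any multiple of $\nu^{1/3}\log^{2/3}(1/\nu)$ below the real axis. This depth is optimal: beyond it the viscous eigenvalues generically accumulate on the whole essential spectrum.
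\end{abstract}

\maketitle

\section{Introduction}

This note concerns the fate of an embedded eigenvalue of a 0th order pseudodifferential operator under perturbation. Such operators model waves in rotating or stratified fluids, see Ralston \cite{Ra}. Their spectral theory under dynamical assumptions was developed by Colin de Verdi\`ere and Saint-Raymond \cite{CS}, Colin de Verdi\`ere \cite{CdV}, and Dyatlov and Zworski \cite{DZ1}. For analytic symbols on tori, Galkowski and Zworski \cite{GZ} defined resonances and identified them with the limits of the eigenvalues of $P+i\nu\Delta$ as $\nu\to0^+$.

In the same analytic setting, Wang \cite[Theorem 1]{Wa} proved a Fermi golden rule for simple eigenvalues. For multiple eigenvalues he found necessary conditions on the Puiseux series of the resonances, parallel to those of Howland \cite{How}; see also Simon \cite{Si}. Viscosity was studied more recently by J\'ez\'equel and Wang \cite{JW} in planar domains with analytic boundary, and by Frantz and Wrochna \cite{FW}, who obtained an $O(\nu^{-1/3})$ resolvent bound for smooth symbols.

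We extend Wang's theorem to smooth symbols, all closed manifolds and all multiplicities, and we show that his conditions on the Puiseux series are also sufficient. We then find the exact depth below the real axis to which viscosity detects the Fermi golden rule for smooth symbols.

\subsection{Main results.}
Let $X$ be a closed Riemannian manifold with Laplacian $\Delta\leq0$. We write $\Psi^k$ for the pseudodifferential operators on $X$ with symbols in $S^k=S^k_{1,0}(T^*X)$. Let $P(s)\in\Psi^0$, $|s|<s_0$, be a smooth family of self-adjoint operators. Let $p$ be a real principal symbol of $P=P(0)$, and let $\lambda\in\RR$. Our only assumption is that
\begin{equation}\label{esc}
\begin{gathered}
\text{there are a real $F\in S^1$ and $c>0$ such that}\\
H_pF\geq c\quad\text{on }\{|p-\lambda|\leq c,\ |\xi|\geq 1/c\}.
\end{gathered}
\end{equation}
This is the escape function condition of \cite{GZ,Wa}, with the uniformity as $|\xi|\to\infty$ made explicit. We speak of the \emph{analytic case} when the remaining assumptions of \cite{Wa} hold as well:
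\begin{equation}\label{ana}
\begin{gathered}
X=\mathbb T^n,\text{ and the full symbol $p(s,x,\xi)$ is bounded and holomorphic}\\
\text{in }\{|s|<a_0,\ |\Im x|<a_0,\ |\Im\xi|<a_0\langle\Re\xi\rangle\}\text{ for some }a_0>0.
\end{gathered}
\end{equation}

Let $\Pi$ be the orthogonal projection onto $E=\ker_{L^2}(P-\lambda)$, and put $\Pi_\perp=I-\Pi$ and $m=\dim E$. We will see that $m<\infty$, that $E\subset C^\infty$, and that
\[
R_\perp=\lim_{y\to0^+}\Pi_\perp(P-\lambda-iy)^{-1}\Pi_\perp:\ C^\infty\to\mathscr D'
\]
exists. With dots denoting derivatives at $s=0$, define operators on $E$ by
\[
M_1=\Pi\dot P\Pi,\qquad M_2=\tfrac12\Pi\ddot P\Pi-\Pi\dot PR_\perp\dot P\Pi .
\]

\begin{theo}\label{t1}
Suppose \eqref{esc} holds and $m\geq1$. There are $\delta,s_1>0$ and a smooth family $M(s):E\to E$, $|s|\leq s_1$, with eigenvalues $\lambda_1(s),\dots,\lambda_m(s)$ in $\{\Im z\leq0\}$, such that the following hold.
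\begin{enumerate}
\item (Persistence) The eigenvalues of $P(s)$ in $[\lambda-\delta,\lambda+\delta]$, with multiplicities, are exactly those $\lambda_\ell(s)$ which are real.

\item (Decay) We have $\ \sup_{t\geq0}\|\Pi e^{-itP(s)}\Pi-e^{-itM(s)}\|_{E\to E}\leq Cs^2$.

\item (Fermi golden rule) We have $M(s)=\lambda+sM_1+s^2M_2+O(s^3)$ and
\begin{equation}\label{fgr}
\begin{gathered}
\lambda_\ell(s)=\lambda+a_\ell s+b_\ell s^2+O(|s|^{2+1/m}),\\
\Im b_\ell=-\Im\langle R_\perp\dot Pu_\ell,\dot Pu_\ell\rangle .
\end{gathered}
\end{equation}
Here $a_\ell$ runs over the eigenvalues of $M_1$, and $b_\ell$ runs over the eigenvalues of the compression of $M_2$ to $\ker(M_1-a_\ell)$, with unit eigenvector $u_\ell$.

\item (Normal form) $M(s)$ is smoothly similar to a block diagonal matrix whose blocks have one of the forms
\begin{equation}\label{blocks}
r(s)I+O(s^\infty)\qquad\text{or}\qquad r(s)I+s^{2J}N(s).
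\end{equation}
In the first form $r$ is smooth and real. In the second, $J\geq1$ is an integer, $r$ is a real polynomial of degree less than $2J$, $N$ is smooth, and the eigenvalues of $N(0)$ lie in $\{\Im z<0\}$.

\item (Resonances) In the analytic case, $M(s)$ and the similarity are analytic, the term $O(s^\infty)$ vanishes, and the $\lambda_\ell(s)$ are the resonances of $P(s)$ near $\lambda$.
\end{enumerate}
\end{theo}

\Remarks
1. Parts (3)--(5) contain \cite[Theorem 1]{Wa}. Indeed, by (4) and (5), a resonance is either a real-valued analytic function of $s$, or belongs to a Puiseux cycle
\begin{equation}\label{cycle}
r(s)+s^{2J}\sum_{k\geq0}c_k\big(e^{2\pi i\ell/d}s^{1/d}\big)^k,\qquad 1\leq\ell\leq d,\quad \Im c_0<0 .
\end{equation}

\noindent
2. Decay laws of type (2) go back to Hunziker \cite{Hu}. Without analyticity, see \cite{CGH,CJN} for simple eigenvalues and \cite{JN} for multiple ones. In (2) nothing is assumed about the widths $\Im\lambda_\ell(s)$. They may vanish to different orders, to infinite order, or identically.

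\noindent
3. For smooth symbols we do not claim that the $\lambda_\ell(s)$ are poles of a continued resolvent. Their meaning is given by (1), (2) and Theorem \ref{t3} below. See \cite{CMR} for a related notion for semiclassical Schr\"odinger operators.

\medskip
Howland \cite{How} gave an abstract example in which fractional powers occur. The next theorem says that, at every embedded eigenvalue, \eqref{cycle} is the only restriction.

\begin{theo}\label{t2}
Suppose $P$ satisfies \eqref{esc} and \eqref{ana}, and $\lambda$ is an eigenvalue of multiplicity $m\geq 1$ lying in the essential spectrum. Let $w(s,z)$ be a monic polynomial of degree $m$ in $z$, with coefficients holomorphic near $s=0$ and $w(0,z)=(z-\lambda)^m$. The following are equivalent.
\begin{enumerate}
\item[(a)] For small real $s$, $w(s,\cdot)$ has no zeros in $\{\Im z>0\}$.
\item[(b)] There is a self-adjoint family $P(s)$ satisfying \eqref{ana}, with $P(0)=P$, whose resonances near $\lambda$ are, for small real $s$, the zeros of $w(s,\cdot)$ with multiplicities.
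\end{enumerate}
In (b) one can take $P(s)-P$ of rank at most $m+1$.
\end{theo}

We now add viscosity, and return to smooth symbols. Put
\[
Q(s,\nu)=P(s)+i\nu\Delta,\qquad \gamma(\nu)=\nu^{1/3}\log^{2/3}(1/\nu).
\]

\begin{theo}\label{t3}
Suppose \eqref{esc} holds and $m\geq0$. The family $M(s)$ is the value at $\nu=0$ of a smooth family $M(s,\nu)$, $|s|\leq s_1$, $0\leq\nu\leq s_1$, such that
\begin{gather}
M(s,\nu)=\lambda+sM_1+s^2M_2+i\nu\Pi\Delta\Pi+O(|s|^3+|s|\nu+\nu^2),\label{expM}\\
\sup_{t\geq0}\|\Pi e^{-itQ(s,\nu)}\Pi-e^{-itM(s,\nu)}\|_{E\to E}\leq C(s^2+\nu).\label{decay}
\end{gather}
Moreover, for all $K,N\geq1$ there is $\nu_0>0$ with the following property. If $|s|\leq s_1$ and $0<\nu<\nu_0$, then for some $K'\in[K,K+1]$ the operators $Q(s,\nu)$ and $M(s,\nu)$ have the same number of eigenvalues, with algebraic multiplicities, in
\[
\{|\Re z-\lambda|<\delta,\ \Im z>-K'\gamma(\nu)\},
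\]
and these eigenvalues can be matched at distance at most $\nu^N$.
\end{theo}

The constant $K$ cannot be replaced by any function of $\nu$ tending to infinity.

\begin{theo}\label{t4}
Let $P\in\Psi^0$ be self-adjoint and let $0<\omega(\nu)\to\infty$ as $\nu\to0^+$. For $V$ in a dense $G_\delta$ subset of the Fr\'echet space of self-adjoint smoothing operators, the following holds. Every point of the essential spectrum of $P$ is a limit of eigenvalues $z_j$ of $P+V+i\nu_j\Delta$, where $\nu_j\to0^+$ and
\[
\Im z_j>-\omega(\nu_j)\gamma(\nu_j).
\]
\end{theo}

\Remarks
1. In particular the convergence of viscous eigenvalues to a discrete set, proved in \cite[Theorem 1]{GZ}, fails generically for smooth symbols.

\noindent
2. With $h=\nu^{1/2}$, the scale $\gamma$ is the scale $(h\log\frac1h)^{2/3}$ found by Bordeaux Montrieux and Sj\"ostrand for subelliptic semiclassical operators, see \cite{Sj}, which refines \cite{DSZ}. Those results apply when $P$ is a multiplication operator. A general $P\in\Psi^0$ is not a semiclassical operator near $\xi=0$, which is where the eigenfunctions live.

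\noindent
3. We do not know whether Theorem \ref{t2} holds with linear families $P+sV$, or whether Theorem \ref{t4} holds with multiplication operators $V$.

\subsection{Examples}\

\noindent
\textbf{Example 1} (Any manifold). Let $P_0$ be multiplication by a real $v\in C^\infty(X)$ which takes $0$ as a regular value. Then \eqref{esc} holds at $\lambda=0$ with $F=-\xi(\nabla v)$, since $H_vF=|\nabla v|^2$. Let $\Pi_0$ be the orthogonal projection onto a finite dimensional subspace of $C^\infty$. Then $(I-\Pi_0)P_0(I-\Pi_0)$ satisfies \eqref{esc} and has $0$ as an embedded eigenvalue of multiplicity at least $\operatorname{rank}\Pi_0$. The same construction applies to the internal wave model $P_0=\langle D\rangle^{-1}D_{x_2}+2\sin x_1$ on $\mathbb T^2$, with $F=-\xi_1\cos x_1$.

\noindent
\textbf{Example 2} (Maximal branching). Take $w=(z-\lambda+is^{2J})^m-s^{2Jm+1}$ in Theorem \ref{t2}. For every $J\geq1$, the eigenvalue can thus be turned into the single cycle $\lambda-is^{2J}+e^{2\pi i\ell/m}s^{2J+1/m}$.

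\noindent
\textbf{Example 3} (Viscosity). For $s=0$, the eigenvalues in Theorem \ref{t3} are $\lambda-i\nu\mu_\ell+O(\nu^2)$, where $\mu_\ell$ are the eigenvalues of the form $\|\nabla u\|^2$ on $E$. This extends the formula of \cite[Theorem 2]{Wa}. If instead $s\to0$ and $s^6\leq\nu=o(s^2)$, they are $\lambda+a_\ell s+b_\ell s^2+o(s^2)$. So true eigenvalues obey the Fermi golden rule, without analyticity.

\subsection{Organization of the paper}
Section \ref{pre} lists the known results that we use. Section \ref{reg} proves regularity of the eigenfunctions and of the reduced resolvent, uniformly in the viscosity. Theorems \ref{t1}--\ref{t4} are proved in \S\S\ref{pf1}--\ref{pf4}.

\section{Preliminaries}\label{pre}

From now on $\lambda=0$. We put $L=-\Delta$, $\Lambda=(1+L)^{1/2}$, $\|u\|_k=\|\Lambda^ku\|_{L^2}$ and $(f\otimes g)u=\langle u,g\rangle f$. The notation $O(a)_{\Psi^k}$ means $a$ times a bounded family in $\Psi^k$. The Fourier transform on $\RR$ is $\widehat u(x)=\int e^{itx}u(t)\,dt$.

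\subsection{Mourre estimates}\label{mou}
Let $A\in\Psi^1$ be symmetric with principal symbol $F$. The equation $\partial_tu=iAu$ is well posed in $C^\infty$, so $A$ and its powers are essentially self-adjoint on $C^\infty$, see \cite{Ch}. By \eqref{esc}, $H_pF+Cp^2\geq c$ for large $|\xi|$ if $C$ is large. G\aa rding's inequality gives, as in \cite{CS,CdV},
\begin{equation}\label{mourre}
i[P,A]+CP^2\geq c/2-\mathcal K,\qquad \mathcal K\text{ compact}.
\end{equation}
We use the following results of Mourre and Cattaneo, see \cite{Ca} and \cite{CGH}. Suppose that $P$ is bounded and self-adjoint, that $A$ is self-adjoint, that all iterated commutators of $P$ with $A$ are bounded, and that \eqref{mourre} holds. Then $\ker P$ is finite dimensional and lies in the domain of every power of $A$.

\subsection{Grushin problems}\label{gru}
Let $Q=Q(s,\nu)$, let $R_-:E\to L^2$ be the inclusion, and let $R_+=\Pi$. If $\Pi_\perp Q\Pi_\perp-z$ is invertible on $E^\perp$, the Grushin problem for $Q-z$ with these $R_\pm$ is well posed. Its effective Hamiltonian is $E_{-+}=z-B$, where
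\begin{equation}\label{defB}
B(s,\nu,z)=\Pi Q\Pi-\Pi Q\Pi_\perp(\Pi_\perp Q\Pi_\perp-z)^{-1}\Pi_\perp Q\Pi .
\end{equation}
For such $z$, the eigenvalues of $Q$ are the zeros of $\det(B-z)$, with multiplicities; see \cite[Appendix C]{DZ2}. Since $\Im Q\leq0$, for $\Im z>0$ we have
\begin{equation}\label{schur}
\Pi(Q-z)^{-1}\Pi=(B-z)^{-1},\qquad\|(B-z)^{-1}\|\leq1/\Im z .
\end{equation}

In the analytic case we take two facts from \cite[Lemma 3.1 and \S4]{Wa}, which rely on \cite{GZ}. First, the elements of $E$ are real analytic. Second, the same Grushin problem for $P(s)-z$ is well posed on the space of hyperfunctions of \cite{GZ} for $(s,z)$ near $(0,0)$. Its effective Hamiltonian is analytic in $(s,z)$, and the zeros of its determinant are the resonances. That effective Hamiltonian also equals $-(\Pi(P(s)-z)^{-1}\Pi)^{-1}$ for $\Im z>0$. Hence
\begin{equation}\label{wang}
\begin{gathered}
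\text{$B(s,0,z)$ extends holomorphically to a neighborhood of $(0,0)$,}\\
\text{and the resonances near $0$ are the zeros of $\det(B(s,0,z)-z)$.}
\end{gathered}
\end{equation}

\subsection{Division and the Kreiss theorem}\label{div}
Let $b(\tau,x)$ be smooth near $0\in\RR^k\times\RR$. Let $w(\tau,x)$ be a monic polynomial in $x$ with smooth complex coefficients and $w(0,x)=x^m$. The Malgrange division theorem says that $b=qw+r$ near $0$, where $q,r$ are smooth and $r$ is a polynomial in $x$ of degree less than $m$. If $b,w$ are holomorphic, then $q,r$ can be taken holomorphic, by the Weierstrass division theorem. See \cite[\S7.5]{Ho}.

We say that an $m\times m$ matrix $M$ satisfies the \emph{Kreiss condition} with constant $c>0$ if
\begin{equation}\label{kreiss}
\|(M-z)v\|\geq c\,\Im z\,\|v\|\qquad\text{for all $v$ and all }\Im z>0 .
\end{equation}
Then the eigenvalues of $M$ lie in $\{\Im z\leq0\}$, and the real ones are semisimple. By the Kreiss matrix theorem \cite{Kr}, $\sup_{t\geq0}\|e^{-itM}\|\leq C(m,c)$.

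\section{Regularity of eigenfunctions and of the resolvent}\label{reg}

\begin{lemm}
The space $E$ is finite dimensional and contained in $C^\infty$.
\end{lemm}
\begin{proof}
For small $\eta>0$, \eqref{mourre} holds, with a smaller $c$, for both $A_\pm=A\pm\eta\Lambda$. By \S\ref{mou}, $\dim E<\infty$ and $(A_+^{2k}+A_-^{2k})u\in L^2$ for all $u\in E$ and all $k$. This operator is elliptic of order $2k$, so $u\in H^{2k}$.
\end{proof}

We move the eigenvalue away by putting
\[
\tP(s)=\Pi_\perp P(s)\Pi_\perp+\Pi,\qquad\tL=\Pi_\perp L\Pi_\perp,\qquad\tQ=\tP(s)-i\nu\tL .
\]
These differ from $P(s)$, $L$ and $Q$ by smoothing operators, and the inverse in \eqref{defB} is the restriction of $(\tQ-z)^{-1}$ to $E^\perp$. Since $\tP(0)$ is injective, $1_{[-\epsilon,\epsilon]}(\tP(0))\to0$ strongly as $\epsilon\to0$. So any compact self-adjoint $\mathcal K$ satisfies $\mathcal K\leq c/4+C\tP(0)^2$ for some $C$. By \eqref{mourre} and continuity in $s$, there are $\kappa,C_0>0$ such that
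\begin{equation}\label{strict}
i[\tP(s),A]+C_0\tP(s)^2\geq4\kappa\qquad\text{for small }s.
\end{equation}

\begin{prop}\label{lap}
There is $\delta>0$ with the following properties. Let $f,g\in C^\infty(X)$ depend smoothly on $(s,\nu)$, and put $\Phi(s,\nu,z)=\langle(\tQ-z)^{-1}f,g\rangle$. Suppose that $|s|\leq\delta$, $0\leq\nu\leq\delta$ and $|\Re z|\leq\delta$.
\begin{enumerate}
\item[(i)] $\Phi$ extends from $\Im z>0$ to a smooth function of $(s,\nu,z)$ on $\Im z\geq0$.
\item[(ii)] For all $K,k\geq0$ and all sufficiently small $\nu>0$, the operator $\tQ-z$ is invertible for $|\Im z|\leq K\gamma(\nu)$, and there $|\partial_z^k\Phi|\leq C_{K,k}$. This is uniform in $s$.
\item[(iii)] For $s=\nu=0$, $0\leq \Im z\leq1$ and $\tau\in\RR$,
\[
|\Phi|+|\partial_z\Phi|\leq C\|\langle A-\tau\rangle^4f\|\,\|\langle A-\tau\rangle^4g\|,
\]
with $C$ independent of $f$, $g$ and $\tau$.
\end{enumerate}
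\end{prop}

The proof replaces complex deformation by a Taylor polynomial in the deformation parameter, following Jensen, Mourre and Perry \cite{JMP}. The viscosity allows us to truncate $A$ at high frequencies, which gives (ii).

\begin{proof}
\textbf{Step 1} (The deformed operator). For $0\leq h\leq1$ let $S_h=(1+h^2L)^{-1}$ and $A_h=S_hAS_h$, so that $A_0=A$. We have $S_h=O(1)_{\Psi^0}$, $hS_h=O(1)_{\Psi^{-1}}$ and $1-S_h=h^2LS_h$. Therefore
\begin{equation}\label{Ah}
A_h=O(1)_{\Psi^1},\qquad hA_h=O(1)_{\Psi^0},\qquad A-A_h=O(h^2)_{\Psi^3}.
\end{equation}
Write $\ad Y=[Y,A_h]$. This operation preserves each $\Psi^k$, uniformly in $h$. For $N\geq1$ put
\[
Q_\theta=\sum_{k=0}^N\frac{\theta^k}{k!}\ad^k\tQ .
\]
We work in the range
\begin{equation}\label{range}
\begin{gathered}
|s|,\ \nu,\ h,\ |\Re z|\leq2\delta,\qquad0<\theta\leq\theta_N,\\
\theta h^2\leq\delta\nu,\qquad\Im z\geq-\kappa\theta .
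\end{gathered}
\end{equation}
Here $\delta$ will be small and independent of $N$, and $\theta_N\leq\delta$ will be small depending on $N$ and $\delta$. The value $h=0$ is always allowed. We claim that $Q_\theta-z$ is bijective on $C^\infty$, and that its inverse $R_\theta$ satisfies
\begin{equation}\label{tame}
\|R_\theta w\|_k\leq C_{N,k}\,\theta^{-k-1}\|w\|_k,\qquad k=0,1,2,\dots
\end{equation}

By \eqref{Ah},
\[
Q_\theta=\tP-i\nu\tL+\theta[\tP,A]+O(\theta^2)_{\Psi^0}+O(\theta(h^2+\nu))_{\Psi^2}.
\]
For small $\theta_N$, the first remainder has norm at most $\delta\theta$ on $L^2$. The second has norm at most $C\theta(h^2+\nu)$ from $H^1$ to $H^{-1}$, with $C$ independent of $N$. Let
\[
e(u)=\theta\|u\|^2+\nu\langle\tL u,u\rangle .
\]
Since $\|u\|_1^2\leq\langle\tL u,u\rangle+C\|u\|^2$, \eqref{range} gives $\theta(h^2+\nu)\|u\|_1^2\leq C\delta e(u)$. For $u\in C^\infty$ and $w=(Q_\theta-z)u$ we thus have
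\begin{align*}
-\Im\langle w,u\rangle&\geq\nu\langle\tL u,u\rangle+3\kappa\theta\|u\|^2-C_0\theta\|\tP u\|^2-C\delta e(u),\\
\theta\Re\langle w,\tP u\rangle&\geq\theta\|\tP u\|^2-C\delta e(u).
\end{align*}
The first line uses \eqref{strict}. The second uses that $|\langle\tL u,\tP u\rangle|\leq C\|u\|_1^2$ and that $\langle u,\tP u\rangle$ is real. We add $C_0$ times the second line to the first and fix a small $\delta$. This gives
\begin{equation}\label{coer}
e(u)\leq C\big(|\langle w,u\rangle|+|\langle w,\tP u\rangle|\big),
\end{equation}
and in particular $\theta\|u\|\leq C\|w\|$.

Next apply \eqref{coer} to $v=\Lambda^ku$. As $[\tL,\Lambda^k]$ is smoothing, we have $[Q_\theta,\Lambda^k]\Lambda^{-k}=O(1)_{\Psi^{-1}}+O(\theta\nu)_{\Psi^1}$. Hence
\[
e(v)\leq C_{N,k}\big(\|w\|_k+\|u\|_{k-1}\big)\|v\|+C_{N,k}\theta\nu\|v\|_{1/2}^2 .
\]
The last term is absorbed by using $\|v\|_{1/2}^2\leq\eta\|v\|_1^2+C_\eta\|v\|_{-1}^2$ with small $\eta$, together with $\theta\nu\|v\|_1^2\leq Ce(v)$. So $\theta\|u\|_k\leq C_{N,k}(\|w\|_k+\|u\|_{k-1})$. By induction, \eqref{tame} holds as an a priori estimate.

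For $\nu>0$, the operator $Q_\theta-z$ equals $-i\nu(\Lambda^2+O(\theta)_{\Psi^2})$ modulo $\Psi^0$. It is therefore elliptic and of index $0$ from $H^2$ to $L^2$. Being injective, it is bijective. For $\nu=0$ we have $h=0$, and we obtain a smooth solution by letting $\nu\to0^+$ and using \eqref{tame} and compactness. This proves the claim.

\noindent
\textbf{Step 2} (Proof of (i) and (iii)). Take $h=0$ and put
\[
f_\theta=\sum_{k=0}^N\frac{(-\theta A)^k}{k!}f,\qquad g_\theta=\sum_{k=0}^N\frac{(\theta A)^k}{k!}g,\qquad\Phi_\theta=\langle R_\theta f_\theta,g_\theta\rangle .
\]
By \eqref{tame} and the resolvent identity, $\Phi_\theta$ is smooth in $(\theta,s,\nu,z)$. We have $\partial_\theta Q_\theta=[Q_\theta,A]-\theta^N\ad^{N+1}\tQ/N!$ and $-R_\theta[Q_\theta,A]R_\theta=[R_\theta,A]$. This commutator cancels the main terms coming from $\partial_\theta f_\theta$ and $\partial_\theta g_\theta$, which leaves
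\begin{equation}\label{dtheta}
\begin{split}
\partial_\theta\Phi_\theta=\frac{\theta^N}{N!}\Big(&\langle R_\theta(\ad^{N+1}\tQ)R_\theta f_\theta,g_\theta\rangle\\
&-\langle R_\theta(-A)^{N+1}f,g_\theta\rangle-\langle R_\theta f_\theta,A^{N+1}g\rangle\Big).
\end{split}
\end{equation}
Apply a derivative $\partial^\alpha$ in $(s,\nu,z)$. Each resulting term contains at most $|\alpha|+2$ factors $R_\theta$, separated by operators bounded in $\Psi^2$. By \eqref{tame},
\[
|\partial^\alpha\partial_\theta\Phi_\theta|\leq C_{N,\alpha}\theta^{N-n_\alpha},\qquad\text{with $n_\alpha$ independent of $N$}.
\]
For $\Im z>0$ we have $\Phi_\theta\to\Phi$ as $\theta\to0$. Indeed, $Q_\theta\to\tQ$ in norm on $L^2$ if $\nu=0$, and in norm from $H^2$ to $L^2$ if $\nu>0$. Integration in $\theta$ shows that $\Phi_\theta$ converges in $C^k$ on $\Im z\geq0$ once $N$ is large, which proves (i). It also gives, for $N\geq\max(n_\alpha,n_0)$,
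\begin{equation}\label{two}
\begin{aligned}
|\partial^\alpha\Phi_\theta|&\leq C_{N,\alpha}&&\text{for }\Im z\geq-\kappa\theta,\\
|\Phi-\Phi_\theta|&\leq C_N\theta^{N-n_0}&&\text{for }\Im z>0 .
\end{aligned}
\end{equation}

For (iii) take $N=3$. When $\nu=0$, the operator $\ad^4\tQ$ is bounded on $L^2$, so we only need $\|R_\theta\|\leq C/\theta$. Thus \eqref{dtheta} and its $z$-derivative are bounded by $C\|\langle A\rangle^4f\|\|\langle A\rangle^4g\|$. The same holds for $\Phi_{\theta_3}$ and $\partial_z\Phi_{\theta_3}$, and (iii) follows for $\tau=0$. Replacing $A$ by $A-\tau$ does not change $Q_\theta$, so it does not change the constant.

\noindent
\textbf{Step 3} (Proof of (ii)). Write $\gamma=\gamma(\nu)$ and choose
\[
\theta=(K+3)\gamma/\kappa,\qquad h=(\delta\nu/\theta)^{1/2}.
\]
Then $\theta/h=C_K\log(1/\nu)$. By \eqref{Ah}, the norms of $e^{\pm tA_h}$ on $L^2$ and $H^2$ are at most $\nu^{-C_K}$ for $0\leq t\leq\theta$. Taylor's formula gives
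\[
\|e^{-\theta A_h}\tQ e^{\theta A_h}-Q_\theta\|_{H^2\to L^2}\leq C_N\theta^{N+1}\nu^{-2C_K}.
\]
For large $N$ this is $o(\theta^3)$. By \eqref{tame} with $k=2$ and a Neumann series, $\tQ-z$ is invertible for small $\nu$, $|\Re z|\leq2\delta$ and $-\kappa\theta\leq\Im z\leq1$, provided $R_\theta$ is polynomially bounded from $L^2$ to $H^2$ and $N$ is increased accordingly. That bound is the elliptic estimate $\nu\|u\|_2\leq C(\|(Q_\theta-z)u\|+\|u\|)$ combined with \eqref{tame} for $k=0$, which gives $\|R_\theta\|_{L^2\to H^2}\leq C/(\theta\nu)$. We therefore fix $N$ so that the Taylor remainder is $o(\theta\nu)$, and obtain $|\Phi|\leq\nu^{-C_K'}$ in this region.

Now let $\Phi_\theta$ be the function of Step 2, with $h=0$, the present $\theta$, and a new large $N$. For $|x|\leq\delta$, the function $\Phi-\Phi_\theta$ is holomorphic and $O(\nu^{-C'_K})$ on the disc $D(x+i\gamma,(K+3)\gamma)$. By \eqref{two}, it is $O(\theta^{N-n_0})$ on $D(x+i\gamma,\gamma)$. Hadamard's three circles theorem shows that it is $O(\nu^k)$ on $D(x+i\gamma,(K+2)\gamma)$ if $N$ is large enough. Cauchy's inequalities and the first line of \eqref{two} give (ii).
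\end{proof}

For Theorem \ref{t2} we also need the spectral density to be nonzero at the energy $0$ itself.

\begin{lemm}\label{dens}
If $0$ is in the essential spectrum of $P$, then $\Im\langle(\tP(0)-i0)^{-1}f,f\rangle>0$ for some $f\in C^\infty$.
\end{lemm}
\begin{proof}
Suppose not, and write $\tP=\tP(0)$. Near $0$, the spectral measure of $f\in C^\infty$ has density $\pi^{-1}\Im\Phi(0,0,x)$, where $g=f$. This density vanishes at $x=0$. By Proposition \ref{lap}(iii),
\[
\|1_{[-\epsilon,\epsilon]}(\tP)f\|\leq C\epsilon\|\langle A-\tau\rangle^4f\|,\qquad\epsilon\leq\delta,\quad\tau\in\RR .
\]
This extends to the domain of $A^4$ by density. Splitting an interval of integer length $\ell$ into unit intervals, we get
\begin{equation}\label{window}
\|1_{[-\epsilon,\epsilon]}(\tP)\,1_{[\tau,\tau+\ell)}(A)\|\leq C\epsilon\sqrt\ell .
\end{equation}

Take a real $\psi\in C_c^\infty((0,1))$ with $\int\psi^2=1$, and put $\psi_\tau=\psi(A/\ell-\tau)$. Since $0$ is in the spectrum of $\tP$, there is a unit vector $v$ with $\|\tP v\|\leq1/\ell$. We have $\int\|\psi_\tau v\|^2d\tau=1$ and $\int\|\psi_\tau\tP v\|^2d\tau\leq\ell^{-2}$. Plancherel's formula in $\tau$ and the bound $\|[\tP,e^{itA/\ell}]\|\leq C|t|/\ell$ give $\int\|[\tP,\psi_\tau]v\|^2d\tau\leq C\ell^{-2}$. So some $u=\psi_\tau v\neq0$ satisfies $\|\tP u\|\leq C_1\|u\|/\ell$, with $C_1$ independent of $\ell$. For $\epsilon=2C_1/\ell$ this implies $\|1_{[-\epsilon,\epsilon]}(\tP)u\|\geq\|u\|/2$, which contradicts \eqref{window} for large $\ell$.
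\end{proof}

\section{Proof of Theorem \ref{t1}}\label{pf1}

We keep the parameter $\nu\geq0$ in the proof, so that it also gives \eqref{expM} and \eqref{decay}. Put $\varepsilon=|s|+\nu$.

\begin{proof}[Proof of Theorem \ref{t1}]
\textbf{Part 1} (Construction of $M$). We factor $B-x$ on the real axis. This is a matrix preparation theorem in the spirit of Dencker \cite{De}. We give the argument because we need the size of the factors.

The operators $\Pi_\perp Q\Pi$ and $\Pi Q\Pi_\perp$ are smoothing and vanish at $s=\nu=0$. By Proposition \ref{lap}(i),
\[
B=\Pi Q\Pi+s^2B_1(s,z)+s\nu B_2(s,\nu,z)+\nu^2B_3(s,\nu,z),
\]
with $B_j$ smooth up to $\Im z=0$. We restrict to real $z=x$ and extend the $B_j$ smoothly to $\nu<0$. Divide the entries of each $B_j$ by $\det(x-Y)$, treating the matrix $Y:E\to E$ as a further parameter near $0$. Both $\det(x-Y)I$ and $x^k-Y^k$ are polynomial multiples of $x-Y$. So we obtain
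\[
B=\Pi Q\Pi+q(s,\nu,Y,x)(x-Y)+r(s,\nu,Y),
\]
where $q$, $r$ are smooth and are $O(\varepsilon^2)$ with all derivatives in $(Y,x)$. By the implicit function theorem, the equation $Y=\Pi Q\Pi+r(s,\nu,Y)$ has a smooth solution $Y=M(s,\nu)$ with $M(0,0)=0$. Putting $Z(x)=I-q(s,\nu,M,x)$, we get
\begin{equation}\label{factor}
B(x)-x=Z(x)(M-x),\qquad Z=I+O(\varepsilon^2)\ \text{ in }C^\infty_x .
\end{equation}
We decrease $\delta$ so that this holds for $|x|\leq\delta$. We then take $s_1$ so small that $\|M\|\leq\delta/2$ and $\|Z-I\|\leq1/4$ for $|s|,\nu\leq s_1$. Set $M(s)=M(s,0)$.

Let $z=x+iy$ and $Z_N=\sum_{k\leq N}\partial_x^kZ(x)(iy)^k/k!$. The $z$-derivatives of $B$ are $O(\varepsilon^2)$. So Taylor's formula and \eqref{factor} give, for every $N\geq0$,
\begin{equation}\label{taylor}
B(z)-z=Z_N(M-z)+O(\varepsilon^2|y|^{N+1}),\qquad|x|\leq\delta,\quad0\leq y\leq\delta .
\end{equation}
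Take $N=0$ and use \eqref{schur}. After decreasing $s_1$, we find $\|(M-z)v\|\geq y\|v\|/2$ in this rectangle. In the rest of the upper half plane the same bound follows from $|z|\geq\delta\geq2\|M\|$. Thus $M$ satisfies \eqref{kreiss} with $c=1/2$, and
\begin{equation}\label{bdd}
\|e^{-itM}\|\leq C\qquad\text{uniformly in $t\geq0$, $s$ and $\nu$}.
\end{equation}

\noindent
\textbf{Part 2} (Persistence). Let $\nu=0$ and $|x|\leq\delta$. By \eqref{taylor} with $N=0$ and \eqref{kreiss}, $B(z)-z=(I+O(s^2))(M-z)$. Hence
\[
-iy\,\Pi(P(s)-z)^{-1}\Pi=-iy(M-z)^{-1}(I+O(s^2)).
\]
As $y\to0^+$, the left side tends to $\Pi1_{\{x\}}(P(s))\Pi$. Since the real eigenvalues of $M$ are semisimple, $-iy(M-z)^{-1}$ tends to the spectral projection of $M$ at $x$. So these two limits have the same rank.

By Proposition \ref{lap}(i), $x$ is not an eigenvalue of $\tP(s)$. Therefore $\Pi$ is injective on $\ker(P(s)-x)$, and the first rank equals $\dim\ker(P(s)-x)$. This proves (1).

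\noindent
\textbf{Part 3} (Decay). For $t\geq0$ put $U(t)=\Pi e^{-itQ}\Pi$ and $U_M(t)=e^{-itM}$. Extend them to $\RR$ by $U(-t)=U(t)^*$ and $U_M(-t)=U_M(t)^*$. Let $U^+$ and $U_M^+$ be their products with $1_{t>0}$. Choose $\chi\in C_c^\infty((-\delta,\delta);[0,1])$ equal to $1$ near $0$, and let $\widehat\varphi=\chi$.

The Fourier transforms of $e^{-yt}U^+$ and $e^{-yt}U_M^+$ are $-i(B(z)-z)^{-1}$ and $-i(M-z)^{-1}$. By \eqref{taylor} with $N=1$ and \eqref{kreiss}, $B(z)-z=(Z(x)+O(y))(M-z)$. So
\[
(B(z)-z)^{-1}=(M-z)^{-1}Z(x)^{-1}+O\big(y\|(M-z)^{-1}\|\big).
\]
The remainder is bounded, and it tends to $0$ as $y\to0^+$ except at finitely many $x$. Therefore $\chi\widehat{U^+}=\widehat{U_M^+}\chi Z^{-1}$ as distributions. The inverse Fourier transform of $\chi(Z^{-1}-I)$ is $O(\varepsilon^2)$ in $L^1$. By \eqref{bdd}, $\varphi*U^+=\varphi*U_M^++O(\varepsilon^2)$ uniformly on $\RR$. Adding the adjoint of this identity at $-t$ gives
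\[
\varphi*U=\varphi*U_M+O(\varepsilon^2).
\]

Away from $t=0$ we have $U_M''=O(\varepsilon^2)$. At $t=0$ the function $U_M$ is continuous, and $U_M'$ jumps by $-i(M-M^*)=O(s^2+\nu)$, because $M=\Pi Q\Pi+O(\varepsilon^2)$. Since $\int\varphi=1$ and $\int t\varphi=0$, Taylor's formula gives $\varphi*U_M=U_M+O(s^2+\nu)$. Hence
\begin{equation}\label{conv}
\varphi*U=U_M+O(s^2+\nu)\qquad\text{uniformly on }\RR .
\end{equation}

It remains to remove $\varphi$, which we do by Hunziker's positivity argument \cite{Hu}. The Fourier transform of $e^{-y|t|}U$ is $2\Im\Pi(Q-z)^{-1}\Pi\geq0$. By Bochner's theorem, $U(t)=\int e^{-itx}d\mu(x)$ for a nonnegative matrix valued measure $\mu$. Thus
\[
\|U(t)-\varphi*U(t)\|\leq\Big\|\int(1-\chi)\,d\mu\Big\|=\|I-\varphi*U(0)\|=O(s^2+\nu),
\]
by \eqref{conv} at $t=0$. This proves \eqref{decay}, and hence (2).

\noindent
\textbf{Part 4} (Fermi golden rule). At $x=0$, \eqref{factor} gives $M=B(s,\nu,0)+O(\varepsilon^3)$. Expanding \eqref{defB} yields \eqref{expM}.

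For $\nu=0$ we have $M(s)/s=M_1+sM_2+O(s^2)$, and $M_1$ is self-adjoint. Let $\Pi_a(s)$ be the Riesz projection of $M(s)/s$ for the eigenvalues near an eigenvalue $a$ of $M_1$. Conjugation by $\sum_a\Pi_a(s)\Pi_a(0)=I+O(s)$ makes $M(s)/s$ block diagonal, with blocks $a+s\Pi_a(0)M_2\Pi_a(0)+O(s^2)$. An $O(s)$ perturbation moves the eigenvalues of a matrix of size at most $m$ by $O(|s|^{1/m})$, so the expansion in \eqref{fgr} follows. The formula for $\Im b_\ell$ follows from $b_\ell=\langle M_2u_\ell,u_\ell\rangle$ and the self-adjointness of $\ddot P$.

\noindent
\textbf{Part 5} (Normal form). We combine the reduction process of \cite[Chapter II]{Ka} with the Kreiss condition. We prove (4), by induction on the size of the matrix, for any smooth family with $M(0)=0$ which satisfies \eqref{kreiss} uniformly for small real $s$.

If all Taylor coefficients of $M$ at $0$ are real multiples of $I$, then $M$ has the first form in \eqref{blocks}. Otherwise $M=r(s)I+s^kN(s)$, where $k\geq1$, $r$ is a real polynomial of degree less than $k$, and $N(0)$ is not a real multiple of $I$. Condition \eqref{kreiss} with a fixed constant is preserved by real translations, positive dilations and limits. Letting $s\to0^\pm$, we see that both $N(0)$ and $(-1)^kN(0)$ satisfy it.

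If $N(0)$ has more than one eigenvalue, Riesz projections split $M$ smoothly into smaller blocks, to which the induction hypothesis applies. Suppose that $N(0)$ has a single eigenvalue. It cannot be real, because it would then be semisimple and $N(0)$ would be a real multiple of $I$. So its imaginary part is negative, and $k$ must be even. This is the second form in \eqref{blocks}.

\noindent
\textbf{Part 6} (The analytic case). By \eqref{wang}, $B_1$ is holomorphic, and we use Weierstrass division for it in Part 1. At $\nu=0$ the functions $q$, $r$, $M$ and $Z$ are then holomorphic, and \eqref{factor} holds for complex $x$ near $0$. By \eqref{wang}, the resonances are the eigenvalues of $M(s)$. The operations in Part 5 preserve analyticity, and an analytic function which is $O(s^\infty)$ vanishes. This proves (5).
\end{proof}

\Remark
Malgrange division is not unique, but the Taylor series of $M$ at $s=\nu=0$ is. Indeed, substitute $M$ for $x$, on the right, in the Taylor series of \eqref{factor}. This gives the formal identity $M=\sum_k\partial_x^kB(s,\nu,0)M^k/k!$, which determines the coefficients recursively.

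\section{Proof of Theorem \ref{t2}}\label{pf2}

We couple $E$ to the continuous spectrum through a single function. Step 2 below is a variant of the Hermite--Biehler theorem.

\begin{proof}[Proof of Theorem \ref{t2}]
Theorem \ref{t1} shows that (b) implies (a). Assume (a).

\noindent
\textbf{Step 1} (The perturbations). By Lemma \ref{dens} and the continuity in Proposition \ref{lap}(iii), there is a trigonometric polynomial $f_0$ such that $f=\Pi_\perp f_0$ satisfies
\[
\Im G(0)>0,\qquad\text{where }G(z)=\langle(\tP(0)-z)^{-1}f,f\rangle .
\]
The function $f$ is real analytic. Fix an orthonormal basis $e_1,\dots,e_m$ of $E$. Given real-valued analytic functions $d_j(s)$, $v_j(s)$ vanishing at $0$, put
\begin{equation}\label{family}
P(s)=P+\sum_{j=1}^m\big(d_j(s)\,e_j\otimes e_j+v_j(s)(e_j\otimes f+f\otimes e_j)\big).
\end{equation}

This family satisfies \eqref{ana}. To see this, let $V$ be a rank one operator formed from analytic functions. Then $\sigma(x,k)=e^{-ik\cdot x}(Ve^{ik\cdot})(x)$ is $O(e^{-2c|k|})$ for $k\in\mathbb Z^n$ and small $|\Im x|$, with some $c>0$. A full symbol of $V$ is
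\[
e^{-c\langle\xi\rangle}\sum_{k\in\mathbb Z^n}e^{c\langle k\rangle}\sigma(x,k)\prod_{j=1}^n\frac{\sin\pi(\xi_j-k_j)}{\pi(\xi_j-k_j)} .
\]
The product is at most $e^{\pi\sqrt n|\Im\xi|}$ in modulus. So this symbol is bounded and holomorphic on the set in \eqref{ana} for small $a_0$.

For the family \eqref{family} we have $B(s,0,z)=\operatorname{diag}(d_j)-G(z)\,v\otimes v$, where $v=\sum v_je_j$. In particular $G$ is holomorphic near $0$, by \eqref{wang}. Moreover $\det(z-B)=a+Gb$, where
\begin{equation}\label{ab}
a=\prod_j(z-d_j),\qquad b=\sum_jc_j\prod_{k\neq j}(z-d_k),\qquad c_j=v_j^2 .
\end{equation}
We must choose $d_j$ and $v_j$ so that the zeros of $a+Gb$ near $0$ are those of $w$.

\noindent
\textbf{Step 2} (A fixed polynomial). Let $w$ be a monic polynomial of degree $m$ close to $z^m$. We look for real polynomials $a$, monic of degree $m$, and $b$, of degree less than $m$, such that $w$ divides $a+Gb$. This is a real linear system of $2m$ equations in $2m$ unknowns. It is nonsingular at $w=z^m$. Indeed, if $a',b$ are real of degree less than $m$ and $a'+Gb=O(z^m)$, then $b\Im G=O(x^m)$ on the real axis. So $b=0$, and then $a'=0$. Hence there is a unique solution $(a,b)$. It is real analytic in the coefficients of $w$, and equals $(z^m,0)$ at $w=z^m$.

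Fix a small disc $D_0$ around $0$ on whose closure $G$ is holomorphic and $\Im G>0$. Suppose the roots of $w$ lie in $\{|z|<\eta\}$, with $\eta$ small. By Rouch\'e's theorem, $a$ and $a+Gb$ have exactly $m$ zeros in $D_0$. Those of $a+Gb$ are then the roots of $w$.

Let $\mathcal W$ be the connected set of those $w$ whose roots lie in $\{|z|<\eta,\ \Im z<0\}$. Let $\mathcal W'\subset\mathcal W$ be the subset on which $(a,b)$ has the form \eqref{ab} with distinct real $d_j$ and with $c_j>0$. We claim that $\mathcal W'=\mathcal W$.

The set $\mathcal W'$ is open. To see that it is nonempty, take distinct $d_j\in(-\eta,\eta)$ and $c_j=c$ with $c>0$ small. The zeros of $a+Gb$ in $D_0$ are then $d_j-cG(d_j)+O(c^2)$, and they define an element of $\mathcal W'$. To see that it is closed in $\mathcal W$, note that $\sum c_j$ is the coefficient of $z^{m-1}$ in $b$. So at a limit point \eqref{ab} holds with real $d_j\in D_0$ and $c_j\geq0$. If $c_j=0$, or if $d_j=d_k$ for some $k\neq j$, then $a(d_j)=b(d_j)=0$. Then $w$ has a real root, which is impossible in $\mathcal W$. This proves the claim.

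Taking limits once more, we conclude that \eqref{ab} holds with real $d_j$ and $c_j\geq0$ whenever the roots of $w$ lie in $\{|z|<\eta,\ \Im z\leq0\}$.

\noindent
\textbf{Step 3} (Dependence on $s$). Apply Step 2 to $w(s,\cdot)$ for small real $s$. The polynomial $a(s,\cdot)$ has analytic coefficients and real roots. By Rellich's theorem (see \cite[\S II.6.1]{Ka}), its roots can be chosen as analytic functions $d_j(s)$.

For each distinct germ among the $d_j$, select one index $j$, and let $c_j(s)$ be the residue of $b/a$ at $d_j(s)$ for small $s\neq0$. Put $c_j=0$ for the other indices. By Step 2, $b/a$ has simple poles with nonnegative residues, so \eqref{ab} holds with these $c_j$. They are meromorphic in $s$ and nonnegative, and their sum is a coefficient of $b$, which tends to $0$ as $s\to0$. So they are analytic and vanish at $0$. A nonnegative analytic germ is the square of a real analytic germ, so $c_j=v_j^2$ with $v_j(0)=0$. By \eqref{wang}, the family \eqref{family} satisfies (b).
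\end{proof}

\section{Proof of Theorem \ref{t3}}\label{pf3}

\begin{proof}[Proof of Theorem \ref{t3}]
If $m=0$, then $Q=\tQ$, and the theorem follows from Proposition \ref{lap}(ii). Let $m\geq1$. Formulas \eqref{expM} and \eqref{decay} were proved in \S\ref{pf1}. Neither $Q$ nor $M$ has eigenvalues in $\{\Im z>0\}$, so it suffices to work in
\[
\Omega=\{|\Re z|\leq\delta,\ |\Im z|\leq(K+1)\gamma(\nu)\}.
\]
By Proposition \ref{lap}(ii), for small $\nu$ the function $B$ is holomorphic near $\Omega$, and any fixed number of its $z$-derivatives are uniformly bounded on $\Omega$. As in \eqref{taylor}, for every fixed $k$ we get
\[
B(z)-z=Z_k(M-z)+O(\gamma^{k+1}),\qquad\|Z_k-I\|\leq\tfrac14+O(\gamma),\qquad z\in\Omega .
\]

Let $\mathcal D$ be the union of the open discs of radius $\nu^N/(2m)$ centered at the eigenvalues of $M$. By Cramer's rule, $\|(M-z)^{-1}\|\leq C\nu^{-mN}$ on $\Omega\setminus\mathcal D$. Taking $k$ large and $\nu$ small, we obtain
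\[
\|(B(z)-M)(M-z)^{-1}\|\leq\tfrac12,\qquad z\in\Omega\setminus\mathcal D .
\]
So $M-z+t(B(z)-M)$ is invertible on $\Omega\setminus\mathcal D$ for $0\leq t\leq1$.

Since $\nu^N<\gamma$, we can choose $K'\in[K,K+1]$ so that the line $\Im z=-K'\gamma$ misses $\overline{\mathcal D}$. Each component of $\mathcal D$ above this line has closure in the interior of $\Omega$ and diameter at most $\nu^N$. By the argument principle, it contains equally many zeros of $\det(B-z)$ and $\det(M-z)$. The theorem now follows from \S\ref{gru}.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{pf4}

If a strip is free of eigenvalues for an open set of perturbations, then the resolvent is polynomially bounded there. We show that in a deep strip this would force the semigroup to decay faster than viscosity allows.

\begin{proof}[Proof of Theorem \ref{t4}]
Decreasing $\omega$, we may assume that $\omega\gamma\to0$. Let $I$ be an open interval with rational endpoints which meets the essential spectrum of $P$, and let $j\geq2$. Let $\mathcal C_{I,j}$ be the set of $V$ such that $P+V+i\nu\Delta$ has no eigenvalue in $I+i(-\omega(\nu)\gamma(\nu),\infty)$ for any $\nu\in(0,1/j)$. This set is closed, because isolated eigenvalues persist under small bounded perturbations. By Baire's theorem it is enough to show that it has empty interior.

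Suppose that $V_0$ is an interior point, and replace $P$ by $P+V_0$. The interval $I$ still meets the spectrum. There are $N$ and $\rho>0$ such that $\pm f\otimes f\in\mathcal C_{I,j}$ whenever $f\in C^\infty$ and $\|f\|_N\leq\rho$. Put $Q=P-i\nu L$ and $R(z)=(Q-z)^{-1}$. Fix an open interval $I'\Subset I$ which meets the spectrum of $P$.

\noindent
\textbf{Step 1} (A resolvent bound). Fix $K\geq1$ and let $\sigma=K\gamma(\nu)$. For small $\nu$ and $x\in I'$, the disc $D(x+i\sigma,3\sigma)$ lies in the eigenvalue free region. Let $\|f\|_N^2\leq\sigma/2$. On this disc the holomorphic function $\langle R(z)f,f\rangle$ omits the values $\pm1$, since otherwise $R(z)f$ would be an eigenfunction of $Q\mp f\otimes f$. At the center its modulus is at most $1/2$. By Schottky's theorem it is bounded by an absolute constant on $\overline{D(x+i\sigma,2\sigma)}$. Scaling and polarization give, for all $f,g\in C^\infty$,
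\begin{equation}\label{poly}
|\langle R(z)f,g\rangle|\leq C\sigma^{-1}\|f\|_N\|g\|_N,\qquad\Re z\in I',\quad|\Im z|\leq\sigma .
\end{equation}

\noindent
\textbf{Step 2} (A lower bound for the semigroup). For $f\in C^\infty$ let $u(t)=e^{-itQ}f$. Since $[\Lambda^k,P]\in\Psi^{k-1}$, we have $\partial_t\|u\|_k\leq C_k\|u\|_{k-1}$. Hence
\begin{equation}\label{growth}
\|u(t)\|_k\leq C_k\langle t\rangle^k\|f\|_k,\qquad t\geq0,\quad\nu\geq0 .
\end{equation}
The same bound holds for $e^{\pm itP}$, and $\|[\Lambda,e^{itP}]\|\leq C|t|$. So for $\chi\in C_c^\infty(\RR)$ the operator $\chi(P)$ preserves $C^\infty$, and $[\Lambda,\chi(P)]$ is bounded on $L^2$. We can therefore fix $\chi\in C_c^\infty(I';[0,1])$ and $f\in C^\infty$ with $\|f\|=1$ and $\chi(P)f=f$.

We use the classical Dirichlet quotient $n(t)=\|u\|_1^2/\|u\|^2$. By the Cauchy--Schwarz inequality,
\[
n'=-2\nu\frac{\|u\|_2^2\|u\|^2-\|u\|_1^4}{\|u\|^4}+\frac{2\Im\langle[\Lambda,P]u,\Lambda u\rangle}{\|u\|^2}\leq C\sqrt n .
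\]
So $n(t)\leq C\langle t\rangle^2$. Since $\partial_t\log\|u\|^2\geq-2\nu n$, we get $\|u(t)\|^2\geq e^{-C\nu\langle t\rangle^3}$; in particular $u$ never vanishes. Put $T=\eta\nu^{-1/3}\log^{1/3}(1/\nu)$, where $\eta>0$ is small and independent of $K$. For small $\nu$,
\begin{equation}\label{lower}
\|u(T)\|^2\geq\nu^{1/4},\qquad\nu T^2+T^{-1}=O(\gamma),\qquad e^{-\sigma T}=\nu^{K\eta}.
\end{equation}

\noindent
\textbf{Step 3} (Localization in energy). Let $Y=1-\chi(P)\geq0$. Then
\[
\partial_t\langle Yu,u\rangle=-2\nu\Re\langle Lu,Yu\rangle\leq C\nu\|u\|_1,
\]
because $\langle\Lambda u,Y\Lambda u\rangle\geq0$ and $[\Lambda,Y]$ is bounded. As $Yf=0$, \eqref{growth} gives $\langle Yu(T),u(T)\rangle=O(\nu T^2)$.

Extend $u$ by $0$ to $t<0$, and let $\widehat\varphi=\chi$. By Duhamel's formula and \eqref{growth}, $u(T-t)=e^{itP}u(T)+O(\nu|t|T^2)$ in $L^2$ for $|t|\leq T$. Integrating against $\varphi$ gives $\varphi*u(T)=\chi(P)u(T)+O(\nu T^2+T^{-1})$. Hence
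\begin{equation}\label{upper}
\|u(T)\|^2=\langle\varphi*u(T),u(T)\rangle+O(\gamma).
\end{equation}
On the other hand,
\[
\langle\varphi*u(T),u(T)\rangle=\frac1{2\pi i}\int\chi(x)e^{-iTx}\langle R(x)f,u(T)\rangle\,dx .
\]
Take an almost analytic extension of $\chi$ supported over $I'$, and move the contour to $\Im z=-\sigma$ by Stokes' formula. By \eqref{poly} and \eqref{growth}, the integral is bounded by $C_k\sigma^{-1}(e^{-\sigma T}+\sigma^k)T^N$ for every $k$. With $K\geq(N+2)/\eta$ and $k$ large, this is $O(\nu)$. So \eqref{upper} gives $\|u(T)\|^2=O(\gamma)$, which contradicts \eqref{lower} as $\nu\to0^+$.
\end{proof}

\Remark
Suppose \eqref{esc} holds and $\lambda$ is in the essential spectrum. By Lemma \ref{dens} and Proposition \ref{lap}(i), the essential spectrum contains an interval around $\lambda$. Choose $V$ so that $sV$ lies in the set given by Theorem \ref{t4} for every rational $s\neq0$, and let $P(s)=P+sV$. For fixed $s$, the eigenvalues of $M(s,\nu)$ have at most $m$ limit points as $\nu\to0^+$. So for this family the matching in Theorem \ref{t3} fails when $K$ is replaced by $\omega(\nu)$.

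\end{document}
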